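\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ex}[1]{\langle #1 \rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}

\begin{document}
\title[Minimal Cantor systems as post-critical sets]{Orbit equivalence and conjugacy classes of post-critical sets of logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strong orbit equivalence, generalized odometer, kneading map, post-critical set, topological entropy}

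\begin{abstract}
Every minimal Cantor system is strongly orbit equivalent to an invertible numeration scale that is conjugate to the post-critical set of a logistic map.
Moreover, a minimal Cantor system is conjugate to the post-critical set of a logistic map if and only if its entropy is zero.
It is conjugate to the natural extension of such a set if and only if it is asymptotically $h$-expansive and its entropy is less than $\log 2$.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines which minimal Cantor systems are produced by the critical orbit of a quadratic interval map.
By a \emph{minimal Cantor system} we always mean a minimal homeomorphism of a Cantor set.
Two of them are \emph{orbit equivalent} if some homeomorphism carries the orbits of one onto those of the other.
They are \emph{strongly orbit equivalent} if this can be done so that each of the two orbit cocycles has at most one point of discontinuity, see~\cite{GPS95}.

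For $\lambda \in (0,4]$ let $f_\lambda(x) = \lambda x(1-x)$ be the \emph{logistic map} on $[0,1]$.
The $\omega$-limit set $X_\lambda$ of its critical point $c = 1/2$ is its \emph{post-critical set}.
When the kneading map $Q$ of $f_\lambda$ diverges, Bruin, Keller and St.~Pierre~\cite{BKS97} described this set by a \emph{generalized odometer}, or numeration scale, $(\Omega_Q, T_Q)$ and a factor map $\pi : \Omega_Q \to X_\lambda$, see~\S\ref{ss:odometers}.
In general neither $T_Q$ nor $\pi$ is injective.

Cortez and Rivera-Letelier proved in~\cite{CR11} that each \emph{uniquely ergodic} minimal Cantor system is orbit equivalent to the natural extension of one of these odometers.
They asked whether this family is \emph{full}, that is, whether it meets every orbit equivalence class.
They also left open, even in the uniquely ergodic case, whether the odometer can be replaced by the post-critical set, see~\cite[\S1.1]{CR11}.
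Our first result answers both questions affirmatively.
It does so for strong orbit equivalence, and without passing to natural extensions.

\begin{theoalph}\label{t:full}
For every minimal Cantor system $(X,T)$ there is $\lambda \in (0,4]$ such that the kneading map $Q$ of $f_\lambda$ diverges and the following properties hold.
\begin{enumerate}
\item[1.] The maps $T_Q : \Omega_Q \to \Omega_Q$ and $\pi : \Omega_Q \to X_\lambda$ are homeomorphisms.
\item[2.] The conjugate minimal Cantor systems $(\Omega_Q,T_Q)$ and $(X_\lambda, f_\lambda)$ are strongly orbit equivalent to $(X,T)$.
\end{enumerate}
\end{theoalph}

Together with~\cite{GMPS10}, this shows that every minimal $\ZZ^d$-action on a Cantor set is orbit equivalent to the post-critical set of a logistic map.

Since there is no restriction on the strong orbit equivalence class, it remains to ask which \emph{conjugacy} classes occur.
The next two results give the answer for post-critical sets and for their natural extensions.

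\begin{theoalph}\label{t:zero}
A minimal Cantor system is topologically conjugate to $(X_\lambda, f_\lambda)$ for some $\lambda \in (0,4]$ if and only if its topological entropy is zero.
\end{theoalph}

\begin{theoalph}\label{t:natural}
A minimal Cantor system is topologically conjugate to the natural extension of $(X_\lambda, f_\lambda)$ for some $\lambda \in (0,4]$ if and only if it is asymptotically $h$-expansive and its topological entropy is strictly less than $\log 2$.
\end{theoalph}

Asymptotic $h$-expansiveness is recalled in~\S\ref{ss:entropy}; all subshifts and all systems of zero entropy have this property.
Theorems~\ref{t:full} and~\ref{t:zero} cannot be merged: there is a minimal Cantor system of zero entropy that is not conjugate to the natural extension of any generalized odometer (Proposition~\ref{p:obstruction}).

The three realization results rest on one criterion (Proposition~\ref{p:criterion}).
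It asks for a coding of the system by two symbols that is continuous except at a single point, the image of this point having the largest itinerary.
For Theorem~\ref{t:full} we write the dimension group as a direct limit of matrices with rapidly increasing columns, and we read a kneading map off these matrices.
One exceptional value of the kneading map at each level makes the coding injective.
For Theorems~\ref{t:zero} and~\ref{t:natural} we construct the coding directly on $X$, outside smaller and smaller clopen sets, and the critical point is found in the limit.

\subsection{Notes and references}
That generalized odometers realize all metrizable Choquet simplices was shown in~\cite{CR10}.
Their description by Bratteli diagrams is due to Bruin~\cite{Bru03}.
The plan of building a kneading map level by level from a presentation of the dimension group comes from~\cite{CR11}.
The presentation used there is given by a Euclidean algorithm for subgroups of the real line; Lemma~\ref{l:matrices} takes its place here.

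Bruin~\cite{Bru99} gave sufficient conditions on $Q$ for $T_Q$ and $\pi$ to be homeomorphisms, together with examples.
Our way of making $T_Q$ invertible is in the spirit of that paper, and~\eqref{e:admissible} is a variant of a condition used there.
Ordinary odometers occur as post-critical sets of infinitely renormalizable maps, and also of non-renormalizable ones~\cite{BKM06}.
Alvin characterized the kneading sequences for which the restriction to the post-critical set is a minimal Cantor homeomorphism; see~\cite[\S2.5]{AC26} for the statement, and the rest of~\cite{AC26} for recent examples.
These works treat particular systems or give conditions on the combinatorics, whereas Theorem~\ref{t:zero} identifies the abstract systems that occur.
Boyle and Handelman~\cite{BH94} showed that each strong orbit equivalence class contains a system of zero entropy.
So Theorem~\ref{t:zero} gives a second proof that each such class contains a post-critical set, although not of the assertion about odometers.

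The coding in \S\ref{ss:coding} uses the marker method of Krieger~\cite{Kri82}.
The idea of encoding finer and finer partitions in positions left free at earlier stages appears in Burguet's embedding theorem for asymptotically $h$-expansive systems~\cite{Bur17}.
That of recording the past of a zero entropy system in its future appears in~\cite{DL12}.
What has to be added here is that the coding has a single discontinuity and respects the unimodal order.
This is done in Lemma~\ref{l:step}.

\subsection{Organization}
After the background in~\S\ref{s:background}, we prove the criterion in~\S\ref{s:criterion}.
Theorem~\ref{t:full} is proved in~\S\ref{s:full}.
Theorems~\ref{t:zero} and~\ref{t:natural} are proved in~\S\ref{s:conjugacy}, which does not depend on~\S\ref{s:full}.

\section{Definitions and Background}\label{s:background}
We write $\NN = \{1,2,\ldots\}$ and $\NN_0 = \NN \cup \{0\}$.
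The length of a word $w$ is $|w|$.
The \emph{natural extension} of a continuous surjection $f : Y \to Y$ is the homeomorphism induced by $f$ on $\{ (y_i)_{i \ge 0} : f(y_{i+1}) = y_i \text{ for all } i\}$.

\subsection{Return times}
Let $(X,T)$ be a minimal Cantor system, with a fixed metric.
For a non-empty clopen set $U$ we denote by $r_U : U \to \NN$ the first return time, which is continuous, and by $T_U$ the first return map, which is a minimal homeomorphism of $U$.
Put
$$ \rho(U) = \lim_{n \to \infty} \frac1n \min_{x \in X} \#\{ 0 \le i < n : T^i x \in U \}. $$
The limit exists by superadditivity and is positive by minimality, and $\rho(TU) = \rho(U)$.

\begin{lemma}\label{l:markers}
Let $H$ be a non-empty clopen set. For every large integer $L$ there are non-empty clopen subsets $V$ and $U$ of $H$ such that:
\begin{enumerate}
\item[1.] $L \le r_V \le 3L$;
\item[2.] $U$ has diameter less than $1/L$, and $r_U$ is at least $L$ and is not constant.
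\end{enumerate}
\end{lemma}
\begin{proof}
Let $L \ge \max r_H$. Partition $H$ into clopen sets $H_1, \ldots, H_s$ of diameter less than $1/L$ with $r_{H_i} \ge L$.
Put
$$ V_1 = H_1, \qquad V_{i+1} = V_i \cup \Bigl( H_{i+1} \setminus \bigcup_{|j| < L} T^j V_i \Bigr), \qquad V = V_s. $$
Then $r_V \ge L$ and $H \subset \bigcup_{|j|<L} T^jV$.
Every point visits $H$ at a time in $[L,2L)$, hence $V$ at a time in $(0,3L)$.

If $r_{H_1}$ is not constant, take $U = H_1$.
If it is constant equal to $\ell$, remove from $H_1$ a non-empty clopen set whose return time is at least $3\ell$.
The return time of the remaining set takes both values $\ell$ and $2\ell$.
\end{proof}

\subsection{Dimension groups}\label{ss:groups}
Let $d_0 = 1$ and, for $n \ge 0$, let $M_n$ be a $d_n \times d_{n+1}$ matrix with non-negative integer entries.
The \emph{group defined by $(M_n)_{n \ge 0}$} is the direct limit of the ordered groups $\ZZ^{d_n}$ under the transposes of the $M_n$, with the class of $1 \in \ZZ^{d_0}$ as unit.
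Its isomorphism class does not change when consecutive matrices are grouped and replaced by their products.

A \emph{Kakutani--Rokhlin partition} with base $U$ is a clopen partition of the form
$\{ T^i U(k) : k \in A,\ 0 \le i < h_k \}$, where $U = \bigsqcup_{k \in A} U(k)$ and $r_U = h_k$ on $U(k)$.
The sets with a given $k$ form the \emph{tower} $k$, and $i$ is the \emph{height} in it.
A sequence $(\cP_n)_{n \ge 0}$ of such partitions is \emph{nested} if $\cP_0 = \{X\}$, each partition refines the previous one, together they generate the topology, and the bases decrease to a single point.
The entry $(k,k')$ of its $n$-th \emph{incidence matrix} is the number of passages of the tower $k'$ of $\cP_{n+1}$ through the tower $k$ of $\cP_n$.

We use two results.
By~\cite[\S\S4, 5]{HPS92}, every minimal Cantor system has a nested sequence, and the incidence matrices of any nested sequence define the unital ordered group $K^0(X,T)$.
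By minimality, after passing to a subsequence all entries of these matrices are at least~$2$.
By~\cite[Theorem~2.1]{GPS95}, two minimal Cantor systems are strongly orbit equivalent if and only if their unital ordered groups are isomorphic.

\subsection{Entropy}\label{ss:entropy}
For a clopen partition $\cP$, the \emph{$\cP$-name of length $n$} of $x$ is the list of the elements of $\cP$ containing $x, Tx, \ldots, T^{n-1}x$.
Given another clopen partition $\cR$, let $N_n(\cR|\cP)$ be the largest number of $\cR$-names of length $n$ of points sharing one $\cP$-name of length $n$.
Put
$$ h(\cR|\cP) = \lim_{n \to \infty} \frac1n \log N_n(\cR|\cP), \qquad h(T|\cP) = \sup_{\cR} h(\cR|\cP). $$
Refining $\cP$ does not increase $h(T|\cP)$, and $h(T) = h(T|\{X\})$ is the topological entropy.
The system is \emph{asymptotically $h$-expansive} if $\inf_{\cP} h(T|\cP) = 0$.
This agrees with the definition of Misiurewicz~\cite{Mis76}, because every open cover of $X$ is refined by a clopen partition.

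\subsection{Kneading theory}\label{ss:kneading}
Put $J_0 = [0,c]$, $J_1 = [c,1]$ and $c_n = f_\lambda^n(c)$.
The \emph{itinerary} of $y \in [0,1]$ lists, for $i \ge 0$, the symbol $0$, $*$ or $1$ according as $f_\lambda^i(y)$ is less than, equal to or greater than $c$.
The itinerary $e_1e_2\cdots$ of $c_1$ is the \emph{kneading sequence}.

Let $u$ and $v$ be finite or infinite words in $\{0,*,1\}$.
We write $u \prec v$ if they begin with $s\alpha$ and $s\beta$, respectively, where $s$ is a word and $\alpha < \beta$ are symbols.
Here the symbols are ordered by $0 < * < 1$ if $s$ has an even number of $1$'s, and in the reverse way otherwise.
A word in $\{0,1\}$ is \emph{odd} if it has an odd number of $1$'s.
Note that
\begin{equation}\label{e:odd}
\text{changing the last symbol of an odd word makes it smaller.}
\end{equation}
We need the following classical facts, where $\sigma$ is the shift.
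\begin{enumerate}
\item[(K1)] If $K \in \{0,1\}^\NN$ satisfies $\sigma^n K \prec K$ for all $n \ge 1$, then $K$ is the kneading sequence of a logistic map. See~\cite[\S III.1]{CE80} or~\cite[\S II.4]{dMvS93}.
\item[(K2)] If $X_\lambda$ is infinite, then for each $s \in \{0,1\}^{\NN_0}$ there is at most one $y$ such that $f_\lambda^i(y) \in J_{s_i}$ for all $i \ge 0$.
\end{enumerate}
Indeed, the points in (K2) form an interval on which all iterates are monotone.
It is degenerate, because $f_\lambda$ has no periodic attractor by Singer's theorem and no wandering interval by Guckenheimer's theorem, see~\cite[Chapter~II]{dMvS93}.

Suppose that $e_1e_2 \cdots$ is a non-periodic sequence in $\{0,1\}$ beginning with $10$.
Then the \emph{cutting times} $S_k$ and the \emph{kneading map} $Q$ of $f_\lambda$ are given by $S_0 = 1$, $Q(0) = 0$ and
\begin{equation}\label{e:cutting}
S_k - S_{k-1} = \min\{ i \ge 1 : e_{S_{k-1}+i} \ne e_i \} = S_{Q(k)},
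\end{equation}
see for example~\cite[\S3]{Bru99}.

\subsection{Generalized odometers}\label{ss:odometers}
Let $Q : \NN_0 \to \NN_0$ satisfy $Q(0) = 0$, $Q(k) < k$ for $k \ge 1$, and $Q(k) \to \infty$.
Put $S_0 = 1$ and $S_k = S_{k-1} + S_{Q(k)}$.
Let $\Omega_Q$ be the set of $x \in \{0,1\}^{\NN_0}$ such that $k < Q(k'+1)$ whenever $k < k'$ and $x_k = x_{k'} = 1$.
For each $n \in \NN_0$ there is a unique $x = \ex{n}$ in $\Omega_Q$ with $\sum_k x_kS_k = n$.
We have $n < S_j$ if and only if all the $1$'s of $\ex{n}$ have index less than $j$.

By~\cite[Lemma~2]{BKS97}, the map $\ex{n} \mapsto \ex{n+1}$ extends to a continuous, surjective and minimal map $T_Q$ of $\Omega_Q$, and every point other than $\ex0$ has a unique preimage.
If $Q$ is the kneading map of $f_\lambda$, then $\ex{n} \mapsto c_n$ extends to a factor map $\pi : \Omega_Q \to X_\lambda$, see~\cite[Theorem~1]{BKS97}.

For $x \ne \ex0$ let $q(x)$ be the least $k$ with $x_k = 1$, and put
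$$ \nu(x) = Q(q(x)+1). $$
Put also $\nu(\ex0) = \infty$ and $Z_m = \{ x \in \Omega_Q : x_k = 0 \text{ for all } k < m \}$.
The next lemma records how carrying works. Sums of sequences are taken digit by digit.

\begin{lemma}\label{l:carry}
\begin{enumerate}
\item[1.] If $x \ne \ex0$ and $0 < i < S_{\nu(x)}$, then $T_Q^i x = x + \ex{i}$ and $q(T_Q^ix) = q(\ex{i})$.
\item[2.] If $x \ne \ex0$ and $y = T_Q^{S_{\nu(x)}}x$, then either $y = \ex0$, or $Q^{r-1}(q(y)) = q(x)+1$ for some $r \ge 1$.
\item[3.] The first return time of $x \in Z_m$ to $Z_m$ is $S_{\min\{\nu(x),m\}}$.
Every point of $\Omega_Q$ is uniquely of the form $T_Q^i x = x + \ex{i}$, with $x \in Z_m$ and $i \ge 0$ less than this return time.
\end{enumerate}
\end{lemma}
\begin{proof}
In Part~1 the $1$'s of $\ex{i}$ have index less than $\nu(x) \le q(x)$, so $x + \ex{i} \in \Omega_Q$.
The assertion follows from the uniqueness of expansions if $x$ has finitely many $1$'s, and by truncation and continuity in general.

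For Part~2 let $k_1 < k_2 < \cdots$ be the indices of the $1$'s of $x$.
Then $S_{\nu(x)} + S_{k_1} = S_{k_1+1}$, and $S_{k_s+1} + S_{k_{s+1}} = S_{k_{s+1}+1}$ whenever $k_s + 1 = Q(k_{s+1}+1)$.
Let $r$ be the first $s$ such that $k_s$ is the last index or $k_s + 1 < Q(k_{s+1}+1)$.
Arguing as in Part~1, the $1$'s of $y$ have indices $k_r+1, k_{r+1}, k_{r+2}, \ldots$, and $Q^{r-1}(k_r+1) = k_1+1$.
If there is no such $r$, then $y = \ex0$ by continuity.

The return time in Part~3 is given by Part~1 if $\nu(x) > m$, and by Parts~1 and~2 otherwise.
The decomposition is obtained by separating the digits of index less than $m$ from the others.
\end{proof}

\section{Codings with one discontinuity}\label{s:criterion}
In this section we reduce the realization of a system as a post-critical set to a symbolic problem.

\begin{definition}
A \emph{unimodal coding} of a minimal Cantor system $(X,T)$ is a function $\phi : X \to \{0,*,1\}$ with the following properties, where $\iota(x) = \phi(x)\phi(Tx)\phi(T^2x)\cdots$.
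\begin{enumerate}
\item[1.] The value $*$ is taken at exactly one point $x_*$, and $\phi$ is continuous on $X \setminus \{x_*\}$.
\item[2.] For every $x \ne x_*$ we have $\iota(Tx) \prec \iota(Tx_*)$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{p:criterion}
Let $\phi$ be a unimodal coding of $(X,T)$.
Then there are a logistic map $f_\lambda$ with kneading sequence $\iota(Tx_*)$ and a factor map $p : X \to X_\lambda$ such that $p(x_*) = c$ and the itinerary of $p(x)$ is $\iota(x)$ for all $x$.
Moreover:
\begin{enumerate}
\item[1.] if $\iota$ is injective, then $p$ is a conjugacy;
\item[2.] if $x \mapsto (\phi(T^ix))_{i \in \ZZ}$ is injective, then $(X,T)$ is conjugate to the natural extension of $(X_\lambda,f_\lambda)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $x_*$ is not periodic, $K = \iota(Tx_*)$ does not contain $*$ and $\sigma^nK \prec K$ for $n \ge 1$.
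Let $f = f_\lambda$ be given by (K1).
The map $\iota$ is continuous at the recurrent point $Tx_*$, so $K$ is in the closure of $\{\sigma^nK : n \ge 1\}$.
As $K$ is not in this set, it is not eventually periodic.
Hence $X_\lambda$ is infinite: otherwise the orbit of $c$ would converge to a periodic orbit not containing $c$, and $K$ would be eventually periodic.
So (K2) applies.

Let $\Gamma$ be the closure of $\{ (T^nx_*, c_n) : n \ge 1 \}$ in $X \times [0,1]$.
It is forward invariant by $T \times f$ and projects onto $X$.
Let $(x,y) \in \Gamma$.
If $x \ne x_*$, then $y \in J_{\phi(x)}$ by continuity.
If $x = x_*$, this observation applied to the iterates of $(x,y)$, together with (K2), gives $f(y) = c_1$, so $y = c$.
Conversely, suppose $y = c$.
For $j \ge 1$ we have $c_j \neq c$, so $T^jx \ne x_*$ and $c_j \in J_{\phi(T^jx)}$.
Thus $\iota(Tx) = K$, which forces $x = x_*$.

It follows that for each $(x,y) \in \Gamma$ the itinerary of $y$ is $\iota(x)$.
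By (K2), the compact set $\Gamma$ is the graph of a map $p$, which is then continuous and satisfies $p \circ T = f \circ p$.
Its image is a minimal set containing $c$, so it is $X_\lambda$.
Part~1 is now clear.
For Part~2, the map $x \mapsto (p(T^{-i}x))_{i \ge 0}$ is a factor map onto the natural extension, by compactness, and the image of $x$ determines $\phi(T^ix)$ for all $i \in \ZZ$.
\end{proof}

\section{Generalized odometers with a prescribed dimension group}\label{s:full}
This section is devoted to the proof of Theorem~\ref{t:full}.
We choose a presentation of the dimension group in~\S\ref{ss:matrices}, define the kneading map and describe its towers in~\S\ref{ss:Q}, and apply Proposition~\ref{p:criterion} in~\S\ref{ss:injective}.
Fix a minimal Cantor system $(X,T)$.

\subsection{Matrices with increasing columns}\label{ss:matrices}
We write $M(\cdot,i)$ for the $i$-th column of a matrix $M$, and put $M(\cdot,0) = 0$.

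\begin{lemma}\label{l:matrices}
The unital ordered group $K^0(X,T)$ is defined by a sequence of $d_n \times d_{n+1}$ integer matrices $M_n$, with $d_0 = 1$ and $d_n \ge 2$ for $n \ge 1$, such that for $1 \le i \le d_{n+1}$,
\begin{equation}\label{e:increments}
\text{all entries of } M_n(\cdot,i) - M_n(\cdot,i-1) \text{ are at least } d_{n+1} + 4.
\end{equation}
\end{lemma}
\begin{proof}
Let $(N_j)_{j \ge 0}$ be matrices defining $K^0(X,T)$ whose entries are at least~$2$.
We construct integers $1 = j_0 < j_1 < \cdots$, strictly positive integer matrices $R_n$ and non-negative integer matrices $P_n$ such that
$$ R_0 = N_0 \quad \text{and} \quad P_nR_{n+1} = N_{j_n} \cdots N_{j_{n+1}-1}. $$
Suppose $j_n$ and $R_n$ are given, and let $s$ be the number of columns of $R_n$.
Put $d_{n+1} = 2s$.
For primes $p_1 < \cdots < p_{2s}$, let $P_n$ be the $s \times 2s$ matrix whose only non-zero entries are
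$$ P_n(l,2l-1) = p_{2l-1}, \qquad P_n(l,2l) = p_{2l} \qquad (1 \le l \le s). $$
The $i$-th column of $M_n = R_nP_n$ is $p_i R_n(\cdot,\lceil i/2 \rceil)$.
Since $R_n$ is strictly positive, we can choose the primes one after another so that~\eqref{e:increments} holds.

Now take $j_{n+1}$ so large that all entries of $N_{j_n} \cdots N_{j_{n+1}-1}$ exceed $p_{2s}^2$.
Every integer greater than $p_{2l-1}p_{2l}$ is a combination of $p_{2l-1}$ and $p_{2l}$ with strictly positive integer coefficients.
Writing the entries of the $l$-th row in this way, for each $l$, defines $R_{n+1}$.

Grouping the terms of $R_0, P_0, R_1, P_1, \ldots$ in the two ways shows that $(M_n)$ and $(N_j)$ define the same unital ordered group.
\end{proof}

\subsection{The kneading map and its towers}\label{ss:Q}
Let $(M_n)$ be given by Lemma~\ref{l:matrices}.
We define recursively integers $m_n$, sets $A_n \subset \NN_0$ having $d_n$ elements and maximum $m_n$, and the values $Q(k)$ for $k \le m_n$.
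We put $a_n = \min A_n$ and index the rows of $M_n$ by $A_n$, in increasing order.
Start with $m_0 = 0$, $A_0 = \{0\}$ and $Q(0) = 0$.

To pass from $n$ to $n+1$, write
$$ a = a_n, \qquad b = m_n, \qquad d = d_{n+1}, $$
and consider the word $\gamma = b\,b\,a^d$ in the alphabet $A_n$.
Choose words $v_1, \ldots, v_d$ in this alphabet such that each letter $k$ occurs $M_n(k,i)$ times in $v_1 \cdots v_i$, and such that:
\begin{itemize}
\item $v_1 = \gamma\, v\, b\,a$ for some word $v$;
\item $v_i$ ends with $b\,a^i$, for $1 < i < d$;
\item $v_d$ ends with $\gamma$.
\end{itemize}
At most $d+4$ letters of each $v_i$ are prescribed, so this is possible by~\eqref{e:increments}.
Write $v_1 \cdots v_d = z_0z_1 \cdots z_N\,\gamma$, where the $z_j$ are letters, and put
\begin{gather*}
m_{n+1} = m_n + N + 1, \qquad g_{n+1} = m_n + d + 1, \\
Q(m_n + j) = z_j \quad (1 \le j \le N), \qquad Q(m_{n+1}) = g_{n+1}.
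\end{gather*}
Finally let $A_{n+1} = \{ k_1 < \cdots < k_d \}$, where $k_i = m_n + |v_1 \cdots v_i| - 1$ for $i < d$ and $k_d = m_{n+1}$.

Since $|v_1| \ge d+4$, we have $m_n < g_{n+1} \le a_{n+1} - 2$.
Therefore
\begin{equation}\label{e:levels}
\begin{aligned}
&Q(k) \le a_n - 2 && \text{if } k \le m_n \text{ and } n \ge 1, \\
&Q(k) \in A_n && \text{if } m_n < k < m_{n+1}, \\
&Q(k) > m_n && \text{if } k \ge m_{n+1}.
\end{aligned}
\end{equation}
We also have $Q(k) < k$ for $k \ge 1$, so the generalized odometer $(\Omega_Q,T_Q)$ is defined.
Moreover,
\begin{equation}\label{e:admissible}
Q(k+1) > Q^2(k) \quad \text{whenever } Q(k) \ge 1.
\end{equation}
Indeed, such a $k$ satisfies $m_n \le k < m_{n+1}$ for some $n \ge 1$.
Then $Q(k+1) \ge a_n$, while $Q(k) \le m_n$ and so $Q^2(k) \le a_n - 2$.

Put $U_n = Z_{m_n}$, and for $x \in U_n$ put $\tau_n(x) = \min\{\nu(x),m_n\}$.
By~\eqref{e:levels} this function is continuous, takes values in $A_n$ and equals $m_n$ on $U_{n+1}$.
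Every value in $A_n$ is attained, because every letter occurs among $z_1, \ldots, z_N$.
Put $U_n(k) = \tau_n^{-1}(k)$.
By Part~3 of Lemma~\ref{l:carry},
$$ \cP_n = \{ T_Q^i U_n(k) : k \in A_n,\ 0 \le i < S_k \} $$
is a clopen partition of $\Omega_Q$, and $S_k$ is the return time to $U_n$ on $U_n(k)$.

\begin{lemma}\label{l:towers}
The tower $k_i$ of $\cP_{n+1}$ passes through the towers of $\cP_n$ in the order given by the word $v_1 \cdots v_i$.
Furthermore, $(\Omega_Q,T_Q)$ is a minimal Cantor system that is strongly orbit equivalent to $(X,T)$.
\end{lemma}
\begin{proof}
For $m_n \le k \le m_{n+1}$ let $\theta(k)$ be the word listing $\tau_n(\ex{t})$ for those $0 \le t < S_k$ such that $\ex{t} \in U_n$.
Note that for $x \ne \ex0$, the number $q(x)$ determines whether $x \in U_n$, as well as $\tau_n(x)$.
Since $\nu(\ex{S_{k-1}}) = Q(k)$, Lemma~\ref{l:carry} gives
\begin{gather*}
\theta(m_n) = b, \qquad \theta(k) = \theta(k-1)\,Q(k) \quad (m_n < k < m_{n+1}), \\
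\theta(m_{n+1}) = \theta(m_{n+1}-1)\,\theta(g_{n+1}).
\end{gather*}
Thus $\theta(g_{n+1}) = \gamma$ and $\theta(k_i) = v_1 \cdots v_i$ for $1 \le i \le d$.
If $x \in U_{n+1}(k_i)$, then $\tau_n(x) = b$ and $q(T_Q^tx) = q(\ex{t})$ for $0 < t < S_{k_i}$.
This proves the first assertion, and shows that $\cP_{n+1}$ refines $\cP_n$.

The first $m_n$ digits are constant on each element of $\cP_n$, so these partitions generate the topology.
Their bases decrease to $\{\ex0\}$.
A preimage of $\ex0$ lies at the top of a tower of $\cP_{n+1}$.
Since every $v_i$ ends with $a_n$, it lies at the top of the tower $a_n$ of $\cP_n$, for every $n$.
So this preimage is unique and $T_Q$ is a homeomorphism.
As $T_Q$ is minimal and $\Omega_Q$ is infinite, $\Omega_Q$ is a Cantor set.
Finally, $(\cP_n)$ is a nested sequence with incidence matrices $(M_n)$, and we conclude by~\S\ref{ss:groups}.
\end{proof}

\subsection{From the generalized odometer to the post-critical set}\label{ss:injective}
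Put $\eps_0 = 1$ and $\eps_k = 1 - \eps_{Q(k)}$ for $k \ge 1$.
For $n \ge 1$ we have $Q(a_n) = Q(g_n) = a_{n-1}$ and $Q(m_n) = g_n$, so
\begin{equation}\label{e:parity}
\eps_{a_n} \ne \eps_{m_n}.
\end{equation}
This is the reason for the exceptional value $Q(m_n)$.
Define $\phi(\ex0) = *$, and $\phi(x) = \eps_{q(x)}$ for $x \ne \ex0$.
Put $K = \iota(\ex1)$ and let $W_k$ be the prefix of $K$ of length $S_k$; its last symbol is $\eps_k$.
Let $W_k'$ be obtained from $W_k$ by replacing this symbol by $1 - \eps_k$.
Part~1 of Lemma~\ref{l:carry}, with $x = \ex{S_{k-1}}$, gives
\begin{equation}\label{e:words}
W_0 = 1, \qquad W_k = W_{k-1}W_{Q(k)}'.
\end{equation}
By induction, every $W_k$ is odd.

\begin{lemma}\label{l:recognition}
Let $x \ne \ex0$ and $j = \nu(x)$.
Then the first position at which $\iota(T_Qx)$ differs from $K$ is $S_j$ or $S_{j+1}$.
Consequently $\phi$ is a unimodal coding, and for $n \ge 1$ a point $x$ is in $U_n$ if and only if $\iota(T_Qx)$ begins with $W_{a_n-1}$.
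\end{lemma}
\begin{proof}
By Part~1 of Lemma~\ref{l:carry} the first $S_j - 1$ symbols agree.
The next symbol of $\iota(T_Qx)$ is $\phi(y)$, where $y = T_Q^{S_j}x$.
If $y = \ex0$ we are done.
Otherwise let $r$ be given by Part~2 of that lemma.
Then $q(y), Q(q(y)), \ldots, Q^{r-1}(q(y))$ are positive and $Q^r(q(y)) = j$, so $\phi(y) \equiv \eps_j + r \pmod 2$.
If $r$ is odd we are done again.
If $r$ is even, then~\eqref{e:admissible} applies to $k = q(y)$ and gives
$$ \nu(y) > Q^2(q(y)) \ge j \ge Q(j+1). $$
So $\iota(T_Qy)$ begins with $W_{Q(j+1)}$, and $\iota(T_Qx)$ begins with $W_jW_{Q(j+1)} = W_{j+1}'$.
This proves the first assertion.

By~\eqref{e:odd} we get $\iota(T_Qx) \prec K$, so $\phi$ is a unimodal coding.
By~\eqref{e:levels} we have $\nu \ge a_n$ on $U_n$ and $\nu \le a_n - 2$ outside $U_n$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{l:injective}
The map $\iota$ is injective on $\Omega_Q$.
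\end{lemma}
\begin{proof}
Fix $n \ge 1$ and use the notation of the step from $n$ to $n+1$.

\partn{1}
Let $z \in U_{n+1}(k_i)$ and $1 \le l \le i$.
Since $v_i$ ends with $b\,a^i$, the point $z' = T_Q^{S_{k_i} - lS_a}z$ is in $U_n(a)$.
We claim that
\begin{equation}\label{e:suffix}
\phi(z') = \begin{cases} 1 - \eps_a & \text{if } l < i; \\ 1 - \eps_b & \text{if } l = i. \end{cases}
\end{equation}
If $i < d$, then $S_{k_i} - lS_a = S_{k_i - l}$, so $q(z') = k_i - l$.
If $i = d$, then $S_{k_d} - lS_a = S_{m_{n+1}-1} + S_{g_{n+1}-l}$, so $q(z') = g_{n+1} - l$.
In both cases the definition of $Q$ gives $Q(q(z')) = a$ for $l < i$ and $Q(q(z')) = b$ for $l = i$.
This proves the claim.

\partn{2}
Suppose $\iota(x) = \iota(y)$.
It is enough to show that $x$ and $y$ are in the same element of $\cP_n$.
By Lemma~\ref{l:recognition}, the first time $t \ge 1$ at which they visit $U_{n+1}$ is the same.
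So they lie in towers $k_i$ and $k_j$ of $\cP_{n+1}$, at heights $S_{k_i} - t$ and $S_{k_j} - t$.
If $i = j$ we are done, so assume $i < j$.
If $t \ge iS_a$, then~\eqref{e:suffix} with $l = i$ and~\eqref{e:parity} give
$$ \phi(T_Q^{t - iS_a}x) = 1 - \eps_b \ne 1 - \eps_a = \phi(T_Q^{t-iS_a}y), $$
which is impossible.
So $t < iS_a$.
Then both points lie in the tower $a$ of $\cP_n$, at the height congruent to $-t$ modulo $S_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:full}]
By Lemma~\ref{l:towers}, $(\Omega_Q,T_Q)$ is a minimal Cantor system strongly orbit equivalent to $(X,T)$.
By Lemmas~\ref{l:recognition} and~\ref{l:injective} and Proposition~\ref{p:criterion}, there are a logistic map $f_\lambda$ with kneading sequence $K$ and a conjugacy $p : \Omega_Q \to X_\lambda$ with $p(\ex{n}) = c_n$ for all $n$.
Comparing~\eqref{e:words} with~\eqref{e:cutting} shows that $Q$ is the kneading map of $f_\lambda$.
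By continuity, $p = \pi$.
\end{proof}

\section{Conjugacy classes of post-critical sets}\label{s:conjugacy}
In this section we prove Theorems~\ref{t:zero} and~\ref{t:natural}.
We construct a unimodal coding of a given minimal Cantor system $(X,T)$ by alternating two operations.
The first one (\S\ref{ss:markings}) fixes some symbols so as to control the order of itineraries.
The second one (\S\ref{ss:coding}) uses other symbols to separate points.
The proofs are completed in~\S\ref{ss:proofs}, and in~\S\ref{ss:obstruction} we show that generalized odometers do not suffice for Theorem~\ref{t:zero}.

\subsection{Markings}\label{ss:markings}
A \emph{completion} of a function $\psi$ defined on a subset of $X$ is any function $\phi : X \to \{0,*,1\}$ extending $\psi$, continuous or not.

\begin{definition}
A \emph{marking} $(U,D,H,\psi,w)$ consists of pairwise disjoint non-empty clopen sets $U$, $D$, $H$, a continuous function $\psi : X \setminus (U \cup D \cup H) \to \{0,1\}$ and a finite word $w$ in $\{0,1\}$, with the following properties.
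\begin{enumerate}
\item[(M1)] The return time $r_U$ is greater than $|w|$ and is not constant.
\item[(M2)] For every completion $\phi$ of $\psi$, the word $\phi(Tx) \cdots \phi(T^{|w|}x)$ equals $w$ if $x \in U$, and is smaller than $w$ for $\prec$ if $x \notin U$.
\item[(M3)] There is $\kappa \in \NN$, called the \emph{window}, such that for every completion $\phi$ of $\psi$ the word $\phi(T^{-\kappa}x) \cdots \phi(T^\kappa x)$ determines whether $x \in D$ and whether $x \in H$.
\end{enumerate}
\end{definition}
The set $D$ will carry data, $H$ will indicate where the data begin, and $U$ is reserved for later stages.

\begin{lemma}\label{l:start}
For every $\eta > 0$ there is a marking with $\rho(D) > 1 - \eta$.
\end{lemma}
\begin{proof}
Let $M \ge 2$ and let $L > 2M+2$ be large.
Let $U$ be given by Part~2 of Lemma~\ref{l:markers}.
For $x \in U$ put $\psi(T^ix) = 0$ if $2 \le i \le 2M$, and put $\psi(T^ix) = 1$ for all other $0 < i < r_U(x)$ with $i \equiv 1 \pmod M$.
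Let $H = T^{2M+2}U$, let $D$ be the set of points outside $U \cup H$ where $\psi$ has not been defined, and let $w = 1\,0^{2M-1}$.

Along an orbit, consecutive prescribed $1$'s are at distance at most $M+1 < 2M$, except for those enclosing the prescribed $0$'s.
So in any completion $w$ occurs exactly after the visits to $U$.
Since $w$ is the largest word of its length in $\{0,*,1\}$, we get (M2).
The time elapsed since the last visit to $U$ is bounded and determines membership in $D$ and $H$, which gives (M3).
Finally $\rho(D) \ge 1 - 1/M - (2M+3)/L$, so it suffices to take $M$ and then $L$ large.
\end{proof}

For a non-empty clopen set $U$ put
$$ \delta(U) = \frac12 \min_{\ell \in r_U(U)} \rho\bigl(r_U^{-1}(\ell)\bigr) > 0. $$
It is essential in the next lemma that this number does not depend on the extension $\overline\psi$.

\begin{lemma}\label{l:step}
Let $(U,D,H,\psi,w)$ be a marking and let $\overline\psi : X \setminus U \to \{0,1\}$ be a continuous extension of $\psi$.
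Then there is a marking $(U',D',H',\psi',w')$, with $U'$ of arbitrarily small diameter, such that
$$ U' \cup D' \cup H' \subset U, \qquad \psi' \text{ extends } \overline\psi, \qquad \rho(D') > \delta(U). $$
\end{lemma}
\begin{proof}
We define the new marking in Part~1 and verify (M2) and (M3) in Parts~2 and~3.

\partn{1}
For $x \in U$ consider the word
$$ B(x) = \overline\psi(Tx) \cdots \overline\psi(T^{r_U(x)-1}x). $$
It depends continuously on $x$ and begins with $w$.
Among the finitely many words $B(x){*}$ none is a proper prefix of another, so there is a largest one, say $B{*}$.
Put
$$ E = \{ x \in U : B(x) = B \}, \qquad F = U \setminus T_UE = T_U(U \setminus E). $$
By (M1), $r_U$ takes a value $\ell \ne |B|+1$.
Then $F$ contains $T^\ell(r_U^{-1}(\ell))$, so $\rho(F) \ge 2\delta(U)$.
The $T_U$-orbit of a point of $U \setminus E$ enters $E$, and it does so for the first time at a point of $F$.
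So $E \cap F$ is a non-empty clopen set.

Let $\beta \in \{0,1\}$ be such that $B\beta$ is odd, and put
$$ w' = B\,\beta\,w. $$
Let $L$ be a large integer exceeding $|w'|$, $\max r_F$ and $2/\delta(U)$.
Let $U' \subset E \cap F$ be given by Part~2 of Lemma~\ref{l:markers}, so that (M1) holds.
Put
$$ H' = T_FU', \qquad D' = F \setminus (U' \cup H'). $$
Then $H'$ is disjoint from $U'$, and visits to these two sets alternate.
So $\rho(D') \ge \rho(F) - 2/L > \delta(U)$.
Extend $\overline\psi$ to $X \setminus F$ by
$$ \psi' = \beta \text{ on } T_UU', \qquad \psi' = 1 - \beta \text{ on } T_U(E \setminus U'). $$

\partn{2}
Let $\phi$ be a completion of $\psi'$; it is also a completion of $\psi$.
Given $x \in X$, put $s = \phi(Tx)\phi(T^2x)\cdots$.
If $x \in U'$, then $s$ begins with $w'$.
We must show that $s \prec w'$ otherwise.
If $x \notin U$, then $s \prec w$, and $w$ is a prefix of $w'$.
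If $x \in E \setminus U'$, then $s$ begins with $B\,(1-\beta) \prec B\beta$.

There remains the case $x \in U \setminus E$.
Then $s$ begins with $C = B(x)$, and $C{*} \prec B{*}$.
If neither of $B$ and $C$ is a prefix of the other, then $C \prec B$.
If $B$ is a proper prefix of $C$, then $C \prec B{*} \prec B\beta$.
In both cases $s \prec w'$.

Suppose finally that $C$ is a proper prefix of $B$, and let $C\alpha$ be the prefix of $B$ of length $|C|+1$.
Since $C{*} \prec C\alpha$, the word $C\alpha$ is odd.
If $s$ does not begin with $C\alpha$, we conclude by~\eqref{e:odd}.
If it does, then it begins with $C\alpha w$, because $T^{|C|+1}x \in U$.
On the other hand, $w'$ begins with $C\alpha v$ for some word $v$ of length $|w|$.
For $y \in U'$, the word $v$ is the one that follows the point $T^{|C|+1}y$, which is not in $U$.
So $v \prec w$ by (M2) for the given marking.
As $C\alpha$ is odd, $C\alpha w \prec C\alpha v$.
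Thus $s \prec w'$ in this case too.

\partn{3}
The visits of an orbit to $U$ and to $U'$ are detected by the occurrences of $w$ and $w'$.
A visit to $U$ is a visit to $F$ exactly when the word read since the previous visit to $U$ is not $B$.
A visit to $F$ is a visit to $H'$ exactly when the previous visit to $F$ was to $U'$.
Since return times are bounded, (M3) follows.
\end{proof}

\subsection{Storing names}\label{ss:coding}
Let $D$ and $H$ be disjoint non-empty clopen sets.
Given $\chi : D \cup H \to \{0,1\}$, we say that $x$ and $y$ \emph{agree at time $t$} if $T^tx$ and $T^ty$ lie in the same one of the sets $D$, $H$, $X \setminus (D \cup H)$ and, in the first two cases, $\chi(T^tx) = \chi(T^ty)$.

\begin{lemma}\label{l:coding}
Let $\cP$ and $\cR$ be clopen partitions.
\begin{enumerate}
\item[1.] If $h(\cR|\cP) < \rho(D)\log 2$, then there is a continuous $\chi$ with the following property.
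If $x$ and $y$ agree at all times $t \in \ZZ$, and $T^tx$ and $T^ty$ are in the same element of $\cP$ for all $t \in \ZZ$, then they are in the same element of $\cR$ for all $t \in \ZZ$.
\item[2.] If $h(T) = 0$, then for each $\kappa \in \NN$ there is a continuous $\chi$ such that any two points that agree at all times $t \ge \kappa$ are in the same element of $\cR$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a large $L$, let $V \subset H$ be given by Part~1 of Lemma~\ref{l:markers}.
Put $\chi = 1$ on $V$ and $\chi = 0$ on $H \setminus V$.
So points that agree at time $t$ are both in $V$ at that time, or both outside $V$.
For $z \in V$ let $n(z)$ be the number of points of $D$ among $z, \ldots, T^{r_V(z)-1}z$.
We will assign to $z$, in a locally constant way, a \emph{label} in $\{0, \ldots, 2^{n(z)}-1\}$.
We define $\chi$ at these $n(z)$ points, in order, as the binary digits of the label.
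This gives a continuous function on $D$.

\partn{1}
If $L$ is large, then $N_{r_V(z)}(\cR|\cP) \le 2^{n(z)}$ for all $z \in V$.
For each finite $\cP$-name, enumerate, starting from $0$, the $\cR$-names of the same length of the points having that $\cP$-name.
The label of $z$ is the number of its $\cR$-name of length $r_V(z)$, in the list attached to its $\cP$-name of that length.
Points $x$ and $y$ as in the statement visit $V$ at the same times.
Between consecutive visits they have the same $\cP$-name and the same label, hence the same $\cR$-name.

\partn{2}
If $L \ge \kappa$ is large, then for all $z \in V$ there are at most $2^{\rho(D)L/2} \le 2^{n(z)}$ different $\cR$-names of length $4L+1$.
Enumerate them, and let the label of $z$ be the number of the name of $T^{-4L}z$.
Suppose $x$ and $y$ agree at all times $t \ge \kappa$.
They visit $V$ at a common time $t$ with $\kappa \le t \le 4L$, and $T^tx$ and $T^ty$ have the same label.
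So their $\cR$-names coincide at the times $t - 4L, \ldots, t$, which include~$0$.
\end{proof}

\subsection{Proofs of Theorem~\ref{t:zero} and Theorem~\ref{t:natural}}\label{ss:proofs}

\begin{proof}[Proof of sufficiency]
Suppose that $(X,T)$ is asymptotically $h$-expansive and $h(T) < \log 2$.
This includes the case $h(T) = 0$.
We construct markings $(U_n,D_n,H_n,\psi_n,w_n)$, with windows $\kappa_n$, and clopen partitions $\cP_n$ such that
\begin{equation}\label{e:capacity}
h(T|\cP_n) < \rho(D_n)\log 2.
\end{equation}
For $n = 0$ take $\cP_0 = \{X\}$ and use Lemma~\ref{l:start}.

Given the objects of index $n$, choose $\cP_{n+1}$ with elements of diameter less than $1/(n+1)$ and such that
$$ h(T|\cP_{n+1}) < \delta(U_n)\log 2. $$
Extend $\psi_n$ to $D_n \cup H_n$ by the function $\chi$ given by Lemma~\ref{l:coding}, with $\cP = \cP_n$ and $\cR = \cP_{n+1}$.
We use Part~2 of the lemma, with $\kappa = \kappa_n$, if $h(T) = 0$.
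Otherwise we use Part~1, which applies by~\eqref{e:capacity}.
Lemma~\ref{l:step}, applied to this extension, gives the next marking, with $U_{n+1}$ of diameter less than $1/(n+1)$.
Since $\rho(D_{n+1}) > \delta(U_n)$, inequality~\eqref{e:capacity} holds for $n+1$.

The sets $U_n$ decrease to a point $x_*$.
The functions $\psi_n$ extend one another and define a continuous function $\phi$ on $X \setminus \{x_*\}$.
Put $\phi(x_*) = *$.
Then $\phi$ is a completion of every $\psi_n$, so $\iota(Tx_*)$ begins with every $w_n$.
If $x \ne x_*$, then $x \notin U_n$ for some $n$, and $\iota(Tx) \prec w_n$.
Thus $\phi$ is a unimodal coding.

Suppose $h(T) = 0$ and $\iota(x) = \iota(y)$.
By (M3), the points $x$ and $y$ agree at all times $t \ge \kappa_n$, with respect to $D_n$ and $H_n$.
So they are in the same element of $\cP_{n+1}$ for every $n$, and $x = y$.
By Proposition~\ref{p:criterion}, $(X,T)$ is conjugate to a post-critical set, and hence also to its natural extension.

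Suppose $h(T) > 0$ and $\phi(T^tx) = \phi(T^ty)$ for all $t \in \ZZ$.
By (M3), for each $n$ the points agree at all times.
By induction on $n$, starting with $\cP_0 = \{X\}$, the points $T^tx$ and $T^ty$ are in the same element of $\cP_n$ for all $t$.
So $x = y$, and Part~2 of Proposition~\ref{p:criterion} applies.
\end{proof}

\begin{proof}[Proof of necessity]
In both theorems $X_\lambda$ is an infinite minimal set, so (K2) applies and $c$ is not periodic.

\partn{1}
Suppose $f_\lambda$ is a homeomorphism of $X_\lambda$.
By (K2), the partition of $X_\lambda$ induced by $[0,c]$ and $(c,1]$ is a one-sided generator for every invariant probability measure.
An invertible transformation with a finite one-sided generator has zero entropy~\cite[Corollary~4.18.1]{Wal82}.
By the variational principle, the topological entropy is zero.

\partn{2}
Suppose $(X,T)$ is the natural extension of $(X_\lambda,f_\lambda)$, with projection $p : X \to X_\lambda$.
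Put $\chi(x) = 0$ if $p(x) \le c$ and $\chi(x) = 1$ otherwise.
For each clopen partition $\cR$ there is $m$ such that the symbols $\chi(T^ix)$, $|i| \le m$, determine the element of $\cR$ containing $x$.
Otherwise, compactness would give points $x \ne y$ and $s \in \{0,1\}^\ZZ$ with $p(T^ix), p(T^iy) \in J_{s_i}$ for all $i \in \ZZ$.
Then (K2) would give $p(T^ix) = p(T^iy)$ for all $i$, that is, $x = y$.

By (K2), the only orbit contained in $J_0$ is the fixed point $0$, which is not in $X_\lambda$.
So there is $M$ such that $\chi$ never vanishes at $M$ consecutive points of an orbit.
Counting words, we get
$$ h(T) \le \tfrac1M \log(2^M - 1) < \log 2. $$

Let $L \in \NN$.
The compact set $p^{-1}(c)$ is disjoint from all its forward images.
So it is contained in a clopen set $U$, possibly empty, such that $U \cap T^iU = \emptyset$ for $0 < i < L$.
Let $\cP$ be the clopen partition formed by $U$, $\chi^{-1}(0) \setminus U$ and $\chi^{-1}(1) \setminus U$.
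A $\cP$-name of length $n$ determines all but at most $n/L+1$ of the corresponding values of $\chi$.
Hence $N_n(\cR|\cP) \le 2^{2m + n/L + 1}$, and $h(T|\cP) \le (\log 2)/L$.
Since $L$ is arbitrary, $(X,T)$ is asymptotically $h$-expansive.
\end{proof}

\subsection{A system that is not a generalized odometer}\label{ss:obstruction}
We end by showing that strong orbit equivalence cannot be replaced by conjugacy in Theorem~\ref{t:full}, even for systems of zero entropy.

\begin{proposition}\label{p:obstruction}
The product of the two-sided Sturmian subshifts of slopes $\sqrt2 - 1$ and $\sqrt3 - 1$ is a minimal Cantor system of zero entropy that is not conjugate to the natural extension of a generalized odometer.
\end{proposition}
\begin{proof}
The product has zero entropy.
It is minimal, because it factors onto a minimal rotation of the torus by a map whose one-point fibers are dense.
Both slopes are badly approximable, so in each factor the cylinders of length $n$ have measure $O(1/n)$.
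For the product measure, they have measure $O(1/n^2)$.

Suppose this system is the natural extension of $(\Omega_Q,T_Q)$, and let $\mu$ be the projection of the product measure.
Up to a shift, every clopen partition of a natural extension is pulled back from the base.
So there is a clopen partition $\cP$ of $\Omega_Q$ such that the sets $E_n$ of points having the same $\cP$-name of length $n$ as $\ex0$ satisfy $\sum_n \mu(E_n) < \infty$.
Let $m$ be so large that $\cP$ depends only on the first $m$ digits.
By Part~3 of Lemma~\ref{l:carry}, a point of $Z_m$ whose return time is at least $n$ is in $E_n$.
Kac's formula then gives
$$ 1 = \sum_{n \ge 1} \mu\{ x \in Z_m : r_{Z_m}(x) \ge n \} \le \sum_{n \ge 1} \min\{ \mu(Z_m), \mu(E_n) \}. $$
As $m \to \infty$ we have $\mu(Z_m) \to \mu(\{\ex0\}) = 0$, so the right-hand side tends to $0$ by dominated convergence.
This is a contradiction.
\end{proof}

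\begin{thebibliography}{GMPS10}

\bibitem[A\v{C}26]{AC26}
L.~Alvin and J.~\v{C}in\v{c}, \emph{Recurrence, symbolic dynamics, and wild attractors for unimodal maps}, arXiv:2606.02308.

\bibitem[BKM06]{BKM06}
L.~Block, J.~Keesling and M.~Misiurewicz, \emph{Strange adding machines}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[BH94]{BH94}
M.~Boyle and D.~Handelman, \emph{Entropy versus orbit equivalence for minimal homeomorphisms}, Pacific J. Math. 164 (1994).

\bibitem[Bru99]{Bru99}
H.~Bruin, \emph{Homeomorphic restrictions of unimodal maps}, arXiv:math/9905019.

\bibitem[Bru03]{Bru03}
H.~Bruin, \emph{Minimal Cantor systems and unimodal maps}, J. Difference Equ. Appl. 9 (2003).

\bibitem[BKS97]{BKS97}
H.~Bruin, G.~Keller and M.~St.~Pierre, \emph{Adding machines and wild attractors}, Ergodic Theory Dynam. Systems 17 (1997).

\bibitem[Bur17]{Bur17}
D.~Burguet, \emph{Embedding asymptotically expansive systems}, Monatsh. Math. 184 (2017); arXiv:1504.06559.

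\bibitem[CE80]{CE80}
P.~Collet and J.-P.~Eckmann, \emph{Iterated maps on the interval as dynamical systems}, Birkh\"auser, 1980.

\bibitem[CR10]{CR10}
M.~I.~Cortez and J.~Rivera-Letelier, \emph{Choquet simplices as spaces of invariant probability measures of post-critical sets}, arXiv:0901.3835.

\bibitem[CR11]{CR11}
M.~I.~Cortez and J.~Rivera-Letelier, \emph{Topological orbit equivalence classes and numeration scales of logistic maps}, arXiv:1102.2940.

\bibitem[DL12]{DL12}
T.~Downarowicz and Y.~Lacroix, \emph{Topological entropy zero and asymptotic pairs}, Israel J. Math. 189 (2012).

\bibitem[GMPS10]{GMPS10}
T.~Giordano, H.~Matui, I.~F.~Putnam and C.~F.~Skau, \emph{Orbit equivalence for Cantor minimal $\ZZ^d$-systems}, Invent. Math. 179 (2010).

\bibitem[GPS95]{GPS95}
T.~Giordano, I.~F.~Putnam and C.~F.~Skau, \emph{Topological orbit equivalence and $C^*$-crossed products}, J. Reine Angew. Math. 469 (1995).

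\bibitem[HPS92]{HPS92}
R.~H.~Herman, I.~F.~Putnam and C.~F.~Skau, \emph{Ordered Bratteli diagrams, dimension groups and topological dynamics}, Internat. J. Math. 3 (1992).

\bibitem[Kri82]{Kri82}
W.~Krieger, \emph{On the subsystems of topological Markov chains}, Ergodic Theory Dynam. Systems 2 (1982).

\bibitem[MS93]{dMvS93}
W.~de~Melo and S.~van~Strien, \emph{One-dimensional dynamics}, Springer, 1993.

\bibitem[Mis76]{Mis76}
M.~Misiurewicz, \emph{Topological conditional entropy}, Studia Math. 55 (1976).

\bibitem[Wal82]{Wal82}
P.~Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\end{thebibliography}
\end{document}
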